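# A short proof of the sharp discretization theorem for $L_p$ norms, $p>2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellegrino and Teixeira proved that, for $p>2$, a sum of $p$th powers of linear forms in $n$ variables can be approximated within a factor $1\pm\eta$ by a reweighted subsum of $C_{p,\sigma}\eta^{-2-\sigma}n^{p/2}+128(s+1)$ terms, while $s$ linear costs are preserved exactly. We give a short, self-contained proof. It also improves $\eta^{-2-\sigma}$ to $\eta^{-2}\log^4(2/\eta)$.

## 1. Introduction

Let $p>2$. Bourgain, Lindenstrauss and Milman [BLM] showed that every $n$-dimensional subspace of $L_p$ embeds with distortion $1+\eta$ into $\ell_p^m$ with $m\le C_{p,\eta}n^{p/2}\log(2+n)$. The power $n^{p/2}$ is optimal. Schechtman [S] removed the logarithm for even $p$.

Pellegrino and Teixeira [PT, Theorem A] removed it for all $p>2$ by proving the theorem quoted in the abstract, for every $\sigma>0$. Its case $s=1$ answers a question of Johnson and Schechtman [JS] on $p$-summing norms. Dai and Kosov [DK] gave another proof of the order $n^{p/2}$. Under a Nikolskii inequality they obtain equal weights, which we do not. Their argument as written gives a power of $1/\eta$ larger than $8$ and does not treat prescribed costs.

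We prove the following statement, which contains [PT, Theorem A].

**Theorem 1.** *Let $2<p<\infty$, $0<\eta<1$, $n\ge1$ and $s\ge0$. Let $a_1,\dots,a_N$ be linear forms on $\mathbb R^n$ or $\mathbb C^n$, and let $c_1,\dots,c_N\in\mathbb R^s$. There are weights $w_i\ge0$ such that*
$$
|\operatorname{supp}w|\le C_p\,\eta^{-2}\log^4(2/\eta)\,n^{p/2}+32s,\qquad \sum_iw_ic_i=\sum_ic_i,
$$
*and, for every $y$,*
$$
(1-\eta)\sum_i|a_i(y)|^p\le\sum_iw_i|a_i(y)|^p\le(1+\eta)\sum_i|a_i(y)|^p .
$$

Theorem 1 follows by a standard iteration (Section 6) from a dimension-free partial coloring theorem.

**Theorem 2.** *Let $p>2$ and $W\ge2$. Let $a_1,\dots,a_M$ lie in the unit ball of a Euclidean space, and let $H\subset\mathbb R^M$ be a subspace with $\dim H\le M/16$. There is $\chi\in[-1,1]^M\cap H^\perp$, with at least $M/4$ coordinates equal to $\pm1$, such that*
$$
\Big|\sum_i\chi_i|\langle a_i,y\rangle|^p\Big|\le C_p\sqrt W\log^2W
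\quad\text{whenever }\ |y|\le1\ \text{ and }\ \sum_i|\langle a_i,y\rangle|^p\le W .
$$

### What is new

The known proofs have two hard parts. One approximates the vectors $(\langle a_i,y\rangle)_i$ by short sums of sparse vectors. The other counts the approximants without losing a factor $\log M$. We simplify both.

* **One projection per step.** The approximation step in [PT, Lemma 3.1] uses a chain of projections with interlaced exponents. The length of the chain grows with the accuracy, and the projections must be balanced and shown to be close on average. The construction in [DK, Lemma 4.2] also uses such a chain, together with an extremal ordering of the rows. Our Lemma 3 uses a single projection. It halves the length of the rows and triples the moment exponent. This suffices because $3<2^2$.

* **Sumsets instead of clusters.** The count in [PT, Sections 4–5] enumerates connected clusters in a hierarchy of graphs by spanning trees, first at one resolution and then at pairs of resolutions. The proof in [DK, Lemma 3.3] also splits each approximant into disjoint pieces from a weighted family. We only count the sums of $k$ approximants. This number is submultiplicative under addition of sets, and a short hashing argument (Lemma 4) controls it under coordinatewise maps. No graphs or clusters appear.

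We keep the overall plan of [PT]: Lewis position, repeated partial coloring, and repeated passage to a remainder with shorter rows and a higher moment bound. The difference of two Gram matrices and the auxiliary moment constraint in Lemma 3 are also adapted from [PT]. No result of [PT] or [DK] is used.

### Conventions and tools

The letter $C$ denotes constants depending at most on $p$. We write $|\cdot|$ for the Euclidean norm and for cardinality. The norms $\|\cdot\|_q$ use counting measure, and $q^*$ is the exponent conjugate to $q$. Functions of a real variable act on vectors coordinatewise.

We use Lagrange multipliers for convex programs, the minimax theorem, and Young's inequality for matrices. To state the last, let $[E]_a$ be the largest $\ell_a$ norm of a row or column of $E$. Then
$$
\|Ez\|_c\le[E]_a\|z\|_b\qquad\text{if }1\le a,b,c<\infty\text{ and }\tfrac1a+\tfrac1b=1+\tfrac1c. \tag{1}
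$$
This is Hölder's inequality applied to $|E_{ij}z_j|=(|E_{ij}|^a|z_j|^b)^{1/c}\,|E_{ij}|^{1-a/c}\,|z_j|^{1-b/c}$.

## 2. Halving the rows

Let $I$ be a finite set. Call $X\subset\mathbb R^I$ a **$(\rho,q,R)$-set** if there is a matrix $A$, with rows $a_i$ $(i\in I)$ of length at most $\rho$, such that
$$
X\subset\{Ay:\ |y|\le1,\ \|Ay\|_q\le R\}.
$$

**Lemma 3.** *Let $0<\varepsilon\le\rho\le1\le R$ and $q\ge2$. Let $X\subset\mathbb R^I$ be a $(\rho,q,R)$-set, and put $R'=5R/\varepsilon^3$. There exist*

* *a set $I'\subset I$ with $|I\setminus I'|\le\varepsilon|I|$,*
* *vectors $b_i\in\mathbb R^{I'}$ $(i\in I')$ with $\|b_i\|_{3q}\le R'$,*
* *a $(\rho/2,\,3q,\,R')$-set $X'\subset\mathbb R^{I'}$,*

*with the following property. For each $x\in X$ there are $x'\in X'$ and a sum $z$ of at most $\rho^2/\varepsilon^2$ vectors $\pm b_i$, repetitions allowed, such that*
$$
\|x|_{I'}-z-x'\|_\infty\le3\varepsilon .
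$$

*Proof.* **Step 1: splitting the matrix.** Put $Q=3q/2$, $r=Q^*$ and $\delta=\varepsilon/R$. Among the $I\times I$ matrices $E$ with $[E]_r\le1$, choose one that minimizes the Hilbert–Schmidt norm of
$$
U=A-\delta EA .
$$
The constraints $\sum_j|E_{ij}|^r\le1$ and $\sum_i|E_{ij}|^r\le1$ are convex and differentiable, and they hold strictly at $E=0$. Hence there are multipliers $\lambda_i,\mu_j\ge0$, each vanishing unless its constraint is tight, such that
$$
\delta\langle U_i,a_j\rangle=(\lambda_i+\mu_j)\,|E_{ij}|^{r-1}\operatorname{sgn}E_{ij}. \tag{2}
$$
Here $U_i$ is the $i$th row of $U$. Multiplying by $E_{ij}$ and summing over $j$ gives
$$
\langle U_i,a_i-U_i\rangle=\sum_j(\lambda_i+\mu_j)|E_{ij}|^r .
$$
The right side is nonnegative, so $|U_i|\le\rho$ and $|a_i-U_i|\le\rho$. The left side is at most $|a_i|^2/4$, so summing over $i$ gives $\sum_i(\lambda_i+\mu_i)\le|I|/4$. The set
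$$
I'=\{i\in I:\ \lambda_i+\mu_i\le1/(2\varepsilon)\}
$$
therefore omits at most $\varepsilon|I|$ indices.

From now on keep only the rows indexed by $I'$, and put
$$
S=\tfrac12(A+U),\qquad V=\tfrac12(A-U),\qquad B=SS^\top-VV^\top=\tfrac12(UA^\top+AU^\top).
$$
Then $A=S+V$, and
$$
|V_i|\le\rho/2,\qquad |S_i|^2+|V_i|^2=\tfrac12(|a_i|^2+|U_i|^2)\le\rho^2,\qquad [B]_Q\le R/\varepsilon^2. \tag{3}
$$
The last bound holds because (2) gives $|\langle U_i,a_j\rangle|\le R\varepsilon^{-2}|E_{ij}|^{r-1}$ for $i,j\in I'$, and $(r-1)Q=r$.

Fix $x\in X$, represented by a vector $y$ with $|y|\le1$. By (1),
$$
\|Vy\|_{3q}\le\delta\|Ex\|_{3q}\le\delta\|x\|_q\le\varepsilon. \tag{4}
$$

**Step 2: decomposing $x$.** Put $T=R/\varepsilon^3$ and $\tau=\varepsilon/\rho^2$. Choose $\xi\in\tau\mathbb Z^{I'}$ and $\beta\in\mathbb R^{I'}$ to minimize
$$
|y-S^\top\zeta|^2+|V^\top\zeta|^2+\varepsilon\|\xi\|_1+2T\|\beta\|_{(3q)^*},\qquad\text{where }\zeta=\xi+\beta .
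$$
Comparison with $\xi=\beta=0$ gives
$$
\|\xi\|_1\le1/\varepsilon,\qquad\|\beta\|_{(3q)^*}\le1/T. \tag{5}
$$
The gradient of the quadratic part with respect to $\zeta$ is $-2e$, where
$$
e=Sy-(SS^\top+VV^\top)\zeta .
$$
Minimality in $\beta$ says that $e/T$ is a subgradient of $\|\cdot\|_{(3q)^*}$ at $\beta$. Thus $\|e\|_{3q}\le T$ and $\langle e,\beta\rangle\ge0$.

Next change $\xi_i$ by $\pm\tau$. By (3), the quadratic part increases by at most $\mp2\tau e_i+\tau\varepsilon$. The term $\varepsilon\|\xi\|_1$ increases by at most $\tau\varepsilon$, and it decreases by $\tau\varepsilon$ if a nonzero $\xi_i$ moves towards $0$. Minimality therefore gives $|e_i|\le\varepsilon$ and $e_i\xi_i\ge0$.

It follows that
$$
0\le\langle e,\zeta\rangle=\langle y,S^\top\zeta\rangle-|S^\top\zeta|^2-|V^\top\zeta|^2\le\tfrac14-|V^\top\zeta|^2 .
$$
So $y'=2V^\top\zeta$ satisfies $|y'|\le1$. Put $x'=Vy'$ and $z=B\xi$. Since $SS^\top+VV^\top=B+2VV^\top$,
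$$
x|_{I'}=Sy+Vy=z+x'+(Vy+e+B\beta). \tag{6}
$$

By (1), (3) and (5), $\|B\beta\|_{3q}\le\varepsilon$ and $\|z\|_{3q}\le\|z\|_Q\le T$. Together with (4), this shows that each term in the bracket in (6) has supremum norm at most $\varepsilon$. Identity (6) also gives
$$
\|x'\|_{3q}\le R+2T+2\varepsilon\le R'.
$$
The matrix $V$ does not depend on $x$, so the vectors $x'$ form a $(\rho/2,3q,R')$-set.

Finally, let the $b_i$ be the columns of $\tau B$. Then $\|b_i\|_{3q}\le\tau R/\varepsilon^2\le T$, and $z$ is a sum of $\|\xi\|_1/\tau\le\rho^2/\varepsilon^2$ vectors $\pm b_i$. $\square$

## 3. Counting sums

Fix $M$. In this section and the next, vectors have at most $M$ coordinates. For a finite set $Z$ of vectors let
$$
\Sigma_kZ=\{z_1+\dots+z_k:\ z_1,\dots,z_k\in Z\}.
$$
For $\alpha,h\ge0$, say that $Z$ has **growth $(\alpha,h)$** if
$$
|\Sigma_kZ|\le e^{hk}(1+M/k)^{\alpha k}\qquad\text{for all }k\ge1 .
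$$
We will take $k$ proportional to $M$, which is why no $\log M$ will appear.

Growth bounds pass to subsets and to restrictions to fewer coordinates. If $Z$ and $Z'$ have growth $(\alpha,h)$ and $(\alpha',h')$, then $Z\pm Z'$ has growth $(\alpha+\alpha',h+h')$. Any set of at most $2M+1$ vectors has growth $(1,2)$, by the inequality
$$
\binom{m+k}{k}\le e^k(1+m/k)^k \tag{7}
$$
with $m=2M$.

For an integer $D\ge2$, call $Z$ **$D$-sparse** if each of its vectors has at most $D$ nonzero entries, and all these entries lie in one set of at most $D$ numbers.

**Lemma 4.** *Let $Z$ be $D$-sparse with growth $(\alpha,h)$, and let $\theta:\mathbb R\to\mathbb R$ satisfy $\theta(0)=0$. Then $\theta(Z)$ has growth*
$$
\big(\alpha+1,\ h+6(\alpha+1)\log D\big).
$$

*Proof.* Given $z_1,\dots,z_k\in Z$, place them independently and uniformly into $D^4$ groups. Call a coordinate *bad* if two vectors in the same group are both nonzero there. If $n_i$ of the $k$ vectors are nonzero at $i$, then $i$ is bad with probability at most
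$$
\min\{1,n_i^2/D^4\}\le n_i/D^2 .
$$
Since $\sum_in_i\le kD$, some grouping has at most $k/D$ bad coordinates. For such a grouping, record three things.

1. *The sizes $k_1,\dots,k_d$ of the nonempty groups, and the sum of the vectors in each.* There are at most $2^k$ lists of sizes. For each list, concavity of the logarithm bounds the number of lists of sums by
$$
\prod_{l=1}^d e^{hk_l}(1+M/k_l)^{\alpha k_l}\le e^{hk}(1+dM/k)^{\alpha k}\le e^{hk}D^{4\alpha k}(1+M/k)^{\alpha k}.
$$
2. *The set of bad coordinates.* There are at most $\binom{M+k}{k}$ choices.
3. *For each bad coordinate and each nonzero value, how many of the vectors take that value there.* This is a list of at most $k$ nonnegative integers with sum at most $kD$. There are at most $\binom{kD+k}{k}$ choices.

The record determines $\sum_j\theta(z_j)$. At a bad coordinate, use item 3. At any other coordinate each group has at most one nonzero entry, so we may apply $\theta$ to the group sums and add.

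Multiply the three counts, and use (7) and $2e^2(D+1)\le D^6$. $\square$

## 4. Approximants of small growth

**Proposition 5.** *Let $X\subset\mathbb R^M$ be a $(1,p,W)$-set with $W\ge2$. Let $0<\varepsilon\le1/2$ and $L=\log(W/\varepsilon)$. There are a set $I$ of at least $(1-10\varepsilon)M$ coordinates and a map $x\mapsto\hat x$ from $X$ to $\mathbb R^I$ such that*
$$
|\hat x_i-x_i|\le C\min\{\varepsilon,|x_i|\}\qquad(i\in I).
$$
*Moreover, for every $\theta$ with $\theta(0)=0$, the set $\{\theta(\hat x):x\in X\}$ has growth $(C\varepsilon^{-2},\,C\varepsilon^{-2}L)$.*

*Proof.* **Iterating Lemma 3.** Put
$$
\rho_j=2^{-j},\qquad q_j=3^jp,\qquad\varepsilon_j=0.9^j\varepsilon,\qquad
\alpha_j=\rho_j^2/\varepsilon_j^2=3.24^{-j}\varepsilon^{-2},
$$
and let $R_0=W$ and $R_{j+1}=5R_j/\varepsilon_j^3$. Let $J$ be the least integer with $\rho_J\le\varepsilon_J$. For $j<J$ we have $1.8^j<1/\varepsilon$, so $\alpha_j\ge1$ and $\varepsilon_j\ge\varepsilon^2$. Consequently $\log R_j\le C(j+1)L$ for $j\le J$.

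Apply Lemma 3 successively with accuracies $\varepsilon_0,\dots,\varepsilon_{J-1}$. At most $\sum_j\varepsilon_jM\le10\varepsilon M$ coordinates are lost. Let $I$ be the set that remains, and restrict all vectors to $I$. Each $x=x^0\in X$ yields sums $z^0,\dots,z^{J-1}$ and remainders $x^1,\dots,x^J$, where $x^j$ lies in a $(\rho_j,q_j,R_j)$-set.

In the sums $z^j$, round the entries of the vectors $b_i$ towards zero to multiples of $\varepsilon^3$. This changes each entry of $z^j$ by at most $\alpha_j\varepsilon^3\le\varepsilon_j$. Also $\|x^J\|_\infty\le\rho_J\le\varepsilon_J$. If we now set $x^j=z^j=0$ for $j\ge J$, then
$$
\|x^j-z^j-x^{j+1}\|_\infty\le5\varepsilon_j\qquad(j\ge0). \tag{8}
$$
For $j<J$, the vector $z^j$ is a sum of $\lfloor\alpha_j\rfloor$ members of a fixed set of at most $2M+1$ vectors. So, as $x$ varies, the set $\{z^j\}$ has growth $(\alpha_j,2\alpha_j)$. Each $z^j$ has at most $\alpha_j(R_{j+1}/\varepsilon^3)^{q_{j+1}}$ nonzero entries.

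**Reassembling.** We add the $z^j$ in reverse order and delete small entries to keep the partial sums sparse. A deletion can double the error, so we delete only at every eighth step.

For multiples $j$ of $8$, define $\hat x^j$ and $t_j$ by downward induction. Both are zero if $j\ge J$. For $j<J$, put
$$
\tilde x^j=z^j+\dots+z^{j+7}+\hat x^{j+8},\qquad t_j=2t_{j+8}+41\varepsilon_j,
$$
and obtain $\hat x^j$ from $\tilde x^j$ by replacing all entries of modulus at most $t_j$ with zero. We claim that
$$
\|\hat x^j-x^j\|_\infty\le2t_j,\qquad\text{and}\qquad \hat x^j_i=0\ \text{ whenever }|x^j_i|\le\varepsilon_j. \tag{9}
$$
Indeed, (8) and the claim for $j+8$ give $\|\tilde x^j-x^j\|_\infty\le t_j-\varepsilon_j$, which implies both assertions.

Since $2\cdot0.9^8<1$, we have $t_j\le t_0\le C\varepsilon$. Thus $\hat x=\hat x^0$ satisfies the required error bound.

**Growth.** The entries of $\tilde x^j$ lie in $\varepsilon^3\mathbb Z\cap[-C,C]$. If $j+8<J$, then by (9) the vector $\hat x^{j+8}$ has at most $(R_{j+8}/\varepsilon^2)^{q_{j+8}}$ nonzero entries. Otherwise it is zero. Together with the support bounds for $z^j,\dots,z^{j+7}$, this shows that $\{\tilde x^j\}$ is $D_j$-sparse with
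$$
\log D_j\le C\,3^j(j+1)L .
$$
Add growth bounds at each addition, and apply Lemma 4 at each deletion. The first growth parameter of $\{\tilde x^j\}$ and of $\{\hat x^j\}$ is at most
$$
\sum_{l=j}^{J-1}(\alpha_l+1)\le3\alpha_j .
$$
The second growth parameter of $\{\hat x^0\}$ is therefore at most
$$
C\sum_{j<J}\alpha_j3^j(j+1)L\le C\varepsilon^{-2}L\sum_{j\ge0}(j+1)\Big(\frac{3}{3.24}\Big)^j\le C\varepsilon^{-2}L .
$$
The same bounds hold for $\{\theta(\hat x)\}$, since in the last use of Lemma 4 we may compose the deletion with $\theta$. $\square$

## 5. The partial coloring

The next lemma is of a known type. Dadush, Jiang and Reis [DJR] obtain partial colorings from covering numbers, and Eldan and Singh [ES] obtain them by maximizing a random linear functional. We include a direct proof.

**Lemma 6.** *Let $\mathcal F\subset\mathbb R^m$ be compact, convex and symmetric, and suppose that it is covered by at most $e^{Km}$ $\ell_1$-balls of radius $\Delta>0$. Let $H\subset\mathbb R^m$ be a subspace with $\dim H\le m/8$. There is $\chi\in[-1,1]^m\cap H^\perp$, with at least $m/2$ coordinates equal to $\pm1$, such that $|\langle\chi,f\rangle|\le C_K\Delta$ for all $f\in\mathcal F$. The constant $C_K$ depends only on $K$.*

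*Proof.* Let $0<\tau<1/27$ and $\lambda=\tau m/\Delta$. Consider the affine subspaces
$$
\lambda f_0+H+\mathbb R^{\Omega},
$$
where $f_0$ is the center of a covering ball and $\Omega$ is a set of at most $5m/8$ coordinates. There are at most $2^me^{Km}$ of them, and each has codimension $d\ge m/4$.

The Euclidean unit ball of $\mathbb R^d$ has volume at most $(2\pi e/d)^{d/2}$. So a standard Gaussian vector $g$ lies within Euclidean distance $8\tau\sqrt m$ of a given one of these subspaces with probability at most
$$
(64e\tau^2m/d)^{d/2}\le(27\tau)^{m/4}.
$$
Also $\|g\|_1\le2m$ with probability at least $1/2$. If $\tau=\tau(K)$ is small enough, we can therefore fix $g$ with $\|g\|_1\le2m$ whose distance from each of these subspaces exceeds $8\tau\sqrt m$.

By the minimax theorem, the function $\langle\chi,g-\lambda f\rangle$ has a saddle point $(\chi,f)$, maximal in $\chi\in[-1,1]^m\cap H^\perp$ and minimal in $f\in\mathcal F$. Its value is nonnegative, because $\chi=0$ is allowed. Hence
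$$
\lambda\langle\chi,f'\rangle\le\langle\chi,g\rangle\le2m\qquad(f'\in\mathcal F).
$$
By symmetry of $\mathcal F$, this is the required bound with $C_K=2/\tau$.

Let $\Omega_0=\{i:|\chi_i|=1\}$. By maximality of $\chi$, the vector $g-\lambda f$ is orthogonal to every vector of $H^\perp$ that vanishes on $\Omega_0$. Thus $g-\lambda f\in H+\mathbb R^{\Omega_0}$.

Choose a center $f_0$ with $\|\lambda(f-f_0)\|_1\le\tau m$. The set $\Omega_1$ of coordinates where $\lambda(f-f_0)$ exceeds $8\tau$ in modulus has at most $m/8$ elements. Then $g$ is within $8\tau\sqrt m$ of $\lambda f_0+H+\mathbb R^{\Omega_0\cup\Omega_1}$. The choice of $g$ forces $|\Omega_0|>m/2$. $\square$

**Proof of Theorem 2.** Let $A$ have rows $a_i$, and put
$$
X=\{Ay:\ |y|\le1,\ \|Ay\|_p^p\le W\},\qquad \varphi(t)=|t|^p .
$$
Apply Proposition 5 with $\varepsilon=2^{-v}/20$ for each $v\ge1$. Call the approximants $x^{(v)}$, and put $x^{(0)}=0$. The intersection $I$ of the resulting coordinate sets has at least $M/2$ elements. Restrict all vectors to $I$. Then
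$$
|x_i^{(v)}-x_i|\le C\min\{2^{-v},|x_i|\}\qquad(v\ge0). \tag{10}
$$

*Telescoping.* Let $\ell=\lceil\log_2W\rceil$. For $v\ge1$ define
$$
r_v=2^{\ell-v},\qquad\psi_v(t)=\min\{|t|,r_v\}^p,\qquad d_v(x)=\psi_v(x^{(v)})-\psi_v(x^{(v-1)}).
$$
Since $\|x\|_\infty\le1\le r_1$ and $\psi_v\to0$ uniformly,
$$
\varphi(x)=\sum_{v\ge1}(\psi_v-\psi_{v+1})(x),\qquad
\sum_{v\ge1}d_v(x)=\sum_{v\ge1}(\psi_v-\psi_{v+1})(x^{(v)}).
$$
The function $\psi_v-\psi_{v+1}$ is $pr_v^{p-1}$-Lipschitz and vanishes on $[-r_v/2,r_v/2]$. By (10), the $v$th terms of the two series differ at coordinate $i$ by at most $C2^{-\ell}r_v^p$, and they agree unless $r_v\le C|x_i|$. Summing over $v$ and $i$ gives
$$
\Big\|\varphi(x)-\sum_{v\ge1}d_v(x)\Big\|_1\le C2^{-\ell}W\le C. \tag{11}
$$

By Proposition 5, the set $Z_v=\{d_v(x):x\in X\}$ has growth $(C4^v,\,C4^v(\ell+v))$. By (10),
$$
|d_v(x)_i|\le C2^{-v}\min\{|x_i|,r_v\}^{p-1}\le C2^{-v}\min\{1,r_v\}^{p/2-1}|x_i|^{p/2}.
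$$
So $Z_v$ lies in the Euclidean ball about $0$ of radius
$$
\delta_v=C2^{-v}\min\{1,r_v\}^{p/2-1}\sqrt W .
$$

*Covering the convex hull.* We use Maurey's sampling argument [P]. If $f\in\operatorname{conv}Z_v$, the average of $k$ independent $Z_v$-valued random vectors with mean $f$ has mean square distance at most $\delta_v^2/k$ from $f$. Put
$$
\kappa_v=\frac{M\ell}{4^v(\ell+v)^3},\qquad k_v=\lfloor\kappa_v\rfloor .
$$
Let $\mathcal N_v=k_v^{-1}\Sigma_{k_v}Z_v$ if $k_v\ge1$, in which case $k_v\ge\kappa_v/2$. Let $\mathcal N_v=\{0\}$ otherwise.

In both cases every point of $\operatorname{conv}Z_v$ is within Euclidean distance $\delta_v\sqrt{2/\kappa_v}$ of $\mathcal N_v$, hence within $\ell_1$-distance $\delta_v\sqrt{2M/\kappa_v}$. The growth bound gives
$$
\sum_v\log|\mathcal N_v|\le C\sum_v\kappa_v4^v(\ell+v)=CM\sum_v\frac{\ell}{(\ell+v)^2}\le CM .
$$
Since $p>2$, the distances satisfy
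$$
\sum_v\delta_v\sqrt{2M/\kappa_v}\le C\sqrt{W/\ell}\,\sum_v(\ell+v)^{3/2}\min\{1,2^{\ell-v}\}^{p/2-1}\le C\ell^2\sqrt W .
$$
By (11), the set $\mathcal C=\operatorname{conv}\varphi(X)$ is therefore covered by at most $e^{CM}$ $\ell_1$-balls of radius $C\ell^2\sqrt W$, centered at the points of $\sum_v\mathcal N_v$.

The same holds, with larger constants, for the symmetric set $\mathcal F=\mathcal C-\mathcal C$. This set contains $\varphi(X)$ because $0\in\mathcal C$. Apply Lemma 6 in $\mathbb R^I$ to $\mathcal F$ and the restriction of $H$ to $I$, whose dimension is at most $M/16\le|I|/8$. Extend $\chi$ by zero outside $I$. $\square$

## 6. Proof of Theorem 1

**One reduction.** Consider $N$ real forms, and write $F(y)=\sum_i|a_i(y)|^p$. Suppose that
$$
N\ge32s\qquad\text{and}\qquad W:=\frac{N}{2n^{p/2}}\ge2 .
$$
We find weights $w_i\ge0$, at most $15N/16$ of them nonzero, that preserve $\sum_ic_i$ and satisfy
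$$
\Big|\sum_iw_i|a_i(y)|^p-F(y)\Big|\le C\,\frac{\log^2W}{\sqrt W}\,F(y)\qquad\text{for all }y. \tag{12}
$$

Factor out the common kernel of the forms, so that the $a_i$ are vectors spanning $\mathbb R^d$ with $d\le n$. If $d\ge1$, put them in Lewis position [L] as follows. Choose $T$ of determinant one minimizing $\sum_i|Ta_i|^p$, and change coordinates so that $T$ is the identity. Differentiating in trace-zero directions shows that $\sum_i|a_i|^{p-2}a_ia_i^\top$ is a multiple of the identity. After rescaling the coordinates,
$$
\sum_i|a_i|^p=\frac N2,\qquad\sum_i|a_i|^{p-2}a_ia_i^\top=\frac N{2d}\,\mathrm{Id}.
$$
Hölder's inequality gives
$$
\frac N{2d}|y|^2=\sum_i|a_i|^{p-2}\langle a_i,y\rangle^2\le(N/2)^{1-2/p}F(y)^{2/p}.
$$
Thus $F(y)\ge W|y|^p$, and the number $M$ of indices with $|a_i|\le1$ is at least $N/2$. Both conclusions are trivial if $d=0$.

Apply Theorem 2 to these $M$ vectors, with $H$ spanned by the $s$ coordinate sequences of their costs. This is allowed because $s\le N/32\le M/16$. Extend $\chi$ by zero to the other indices. After replacing $\chi$ by $-\chi$ if necessary, at least $M/8\ge N/16$ coordinates equal $-1$.

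The weights $w_i=1+\chi_i$ preserve the costs. If $F(y)=W$, then $|y|\le1$, so Theorem 2 gives (12). Homogeneity extends (12) to all $y$.

**Iteration.** Replace $(a_i,c_i)$ by $(w_i^{1/p}a_i,\,w_ic_i)$ and discard the indices of weight zero. Repeat while the number of forms exceeds $2W_*n^{p/2}+32s$, where
$$
W_*=K\eta^{-2}\log^4(2/\eta)\ge e^4
$$
and $K$ is a large constant depending on $p$.

Read backwards, the successive values of $W$ are at least $W_*(16/15)^j$ for $j=0,1,\dots$. The function $W^{-1/2}\log^2W$ decreases for $W\ge e^4$. So the relative errors in (12) sum to at most
$$
CW_*^{-1/2}\log^2W_*\le\eta/2,
$$
provided $K$ is large enough. The products of the successive weights therefore change $F$ by a factor between $1-\eta/2$ and $e^{\eta/2}\le1+\eta$. They preserve the costs and satisfy the stated support bound.

**Complex forms.** Apply the real case to the forms $\operatorname{Re}a_i$ on $\mathbb R^{2n}$. Evaluate the resulting inequalities at $e^{\mathrm it}y$ and average over $t\in[0,2\pi]$. The average of $|\operatorname{Re}(e^{\mathrm it}z)|^p$ is a fixed positive multiple of $|z|^p$, so the same weights work for the complex forms. $\square$
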